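\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{propA}{Property (A)}
\numberwithin{equation}{section}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\sO}{\mathscr O}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\dv}{div}

\title{Zero-cycles on fibrations over a product of two curves}
\author{Claude}
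\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Brauer--Manin obstruction controls the Hasse principle and weak approximation for zero-cycles on fibrations into quadrics or Severi--Brauer varieties, among others, over a product of two sufficiently general hyperelliptic curves of arbitrary genus. We assume the finiteness of Tate--Shafarevich groups and the parity conjecture for the two Jacobians over finite extensions of the ground field.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety over a number field $k$. For a place $v$, write $X_v=X\otimes_kk_v$. The conjecture of Colliot-Th\'el\`ene, Sansuc, Kato and Saito, called $(E)$ in \cite{W}, predicts that $X$ has the following property.

\begin{propA}
Let $(z_v)\in\prod_v\CH_0(X_v)$ be a family of classes of the same degree $\delta$, orthogonal to $\Br(X)$. Let $n>0$ and let $S$ be a finite set of places. There is a zero-cycle of degree $\delta$ on $X$ which agrees with $z_v$ in $\CH_0(X_v)/n$ at the finite $v\in S$, and modulo norms from $\mathbf C$ at the real $v\in S$.
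\end{propA}

For $\delta=1$ this contains conjecture $(E_1)$ on the existence of a zero-cycle of degree~$1$.

The main tool for proving (A) is the fibration method. Salberger \cite{Sa} treated conic bundles over $\PP^1$, and more general fibres were allowed in \cite{CTSkSD}. Colliot-Th\'el\`ene \cite{CT} began the study of base curves of positive genus. Wittenberg \cite{W} reached arbitrary curves whose Jacobian has finite Tate--Shafarevich group. Harpaz and Wittenberg \cite{HW} then removed the hypothesis on the singular fibres, and allowed as base a projective space, a curve, or a product of the two.

None of these bases carries a holomorphic $2$-form. The simplest base that does is a product $Y=C_1\times C_2$ of curves of positive genus. The results we know of on weak approximation for $Y$ itself concern particular elliptic curves and particular primes \cite{GH,Ga}. Conic bundles over such products are also a natural test for the conjecture, since their rational points can escape even the \'etale Brauer--Manin obstruction \cite{CTPS}.

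In this article we prove (A) for fibrations $X\to C_1\times C_2$ whose fibres satisfy the hypotheses of \cite{W} (Theorem~\ref{main}). The discriminant is arbitrary. The curves may have any genus, but are subject to an explicit genericity condition. The result is conditional on two standard conjectures about their Jacobians. We do not prove $(E)$ in general, and the argument makes essential use of the product structure of the base.

Here is the plan of the proof. One would like to restrict the fibration to a curve $B\to Y$ and apply \cite{W}. There are two difficulties. The first is to find a global cycle on $Y$ with prescribed local classes. The second is that the restricted fibration has vertical Brauer classes which do not extend to $X$, however general $B$ is. Their residues define classes in $H^3(Y,\Q/\Z(1))$, and they can obstruct the lifting of the chosen cycle. To remove this obstruction one needs cycles on $Y$ that are locally trivial and pair nontrivially with these classes. Their existence is an arithmetic counterpart of the integral Tate conjecture for one-cycles; see \cite{SS,TX} for recent work on the latter over finite fields.

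Both kinds of cycle are obtained as norms of products $P\times Q$ of points defined over a cyclic extension. The point $P$ is a Kolyvagin derivative with prescribed Kummer class, and $Q$ has prescribed norm. We force these points to exist by making two Selmer groups one-dimensional. This idea is Swinnerton-Dyer's; we use it in the form given by Harpaz and Skorobogatov \cite{HS} and by Mazur and Rubin \cite{MR04,MR07,MR10}. The curve $B$ is then found by smoothing local rational equivalences, viewed as admissible covers of nodal curves.

The main statements are in \S1. The twisting argument is in \S2, and \S3 applies it to zero-cycles on $Y$. The curve $B$ is constructed in \S4, and the proof is completed in \S5.

\section{Preliminaries}

\subsection{Notation and hypotheses}

For $i=1,2$, let $C_i$ be the smooth projective curve $y^2=f_i(x)$, where $f_i\in k[x]$ is separable of odd degree $2g_i+1\ge3$. Let $o_i$ be its point at infinity and $A_i$ its Jacobian. Put $Y=C_1\times C_2$, and let $G_k$ be the absolute Galois group of $k$. We call the pair $(C_1,C_2)$ \emph{general} if it satisfies $(G_\ell)$ for all primes $\ell$, and $(T)$:
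\begin{itemize}
\item[$(G_\ell)$] If $\ell$ is odd, the image of $G_k$ acting on $A_1[\ell]\times A_2[\ell]$ contains $\mathrm{Sp}(A_1[\ell])\times\mathrm{Sp}(A_2[\ell])$. If $\ell=2$, the Galois group of $f_1f_2$ is $S_{2g_1+1}\times S_{2g_2+1}$.
\item[$(T)$] For each $i$ there is a finite place $v_i$ at which $A_i$ is semistable of toric rank~$1$ and the other Jacobian has good reduction.
\end{itemize}
Condition $(T)$ survives any finite extension of $k$. Condition $(G_\ell)$ survives any extension linearly disjoint from $k(A_1[\ell],A_2[\ell])$.

Our conjectural hypothesis is the following.
\begin{itemize}
\item[$(H)$] For every finite extension $L/k$ and $i=1,2$, the group $\Sha(A_i/L)$ is finite, and $(-1)^{\operatorname{rk}A_i(L)}$ is the global root number of $A_i/L$.
\end{itemize}
For elliptic curves, the second half of $(H)$ follows from the first \cite{DD}.

\subsection{Main statements}

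\begin{thm}\label{main}
Let $(C_1,C_2)$ be a general pair satisfying $(H)$. Let $X$ be smooth, projective and irreducible over $k$, and let $f:X\to C_1\times C_2$ have geometrically irreducible generic fibre. Assume the following.
\begin{itemize}
\item[(a)] The fibre above each point $\xi$ of codimension $1$ has a component of multiplicity $1$ whose field of constants is an abelian extension of $k(\xi)$.
\item[(b)] For every closed point $c$ of some dense open subset, every $n>0$ and every finite set $\Sigma$ of places of $k(c)$, the image in $\prod_{w\in\Sigma}\CH_0(X_{c,w})/n$ of any adelic point of $X_c$ comes from $\CH_0(X_c)$.
\end{itemize}
Then $X$ has property \textup{(A)}. In particular, $X$ satisfies $(E_1)$.
\end{thm}

Conditions (a) and (b) hold when the generic fibre is a Severi--Brauer variety or a smooth quadric of positive dimension (see the proof of \cite[Corollaire~1.7]{W}). This gives:

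\begin{cor}
For a general pair satisfying $(H)$, property \textup{(A)} holds for every smooth projective variety fibred over $C_1\times C_2$ into conics, quadrics or Severi--Brauer varieties.
\end{cor}

\begin{ex}
Over $\Q$, the curves $y^2+y=x^3-x$ and $y^2+y=x^3+x^2$, of discriminants $37$ and $-43$, form a general pair. Their representations modulo $\ell$ are surjective for all $\ell$ \cite[\S5.5]{Se}. Inertia at $37$ or at $43$ acts by a transvection on one factor and trivially on the other, which gives $(G_\ell)$.
\end{ex}

From now on the pair is general and $(H)$ is assumed.

\subsection{Symbols}

Let $F\supset k$ be a field and $L/F$ a finite extension. For $P\in A_1(L)$ and $Q\in A_2(L)$, viewed as divisor classes, put $\{P,Q\}_{L/F}=N_{L/F}(P\times Q)\in\CH_0(Y_F)$. These symbols are bilinear and satisfy the projection formula. The points $o_i$ give a decomposition
\begin{equation}\label{dec}
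\CH_0(Y_F)=\Z\oplus A_1(F)\oplus A_2(F)\oplus T(F).
\end{equation}
The group $T(F)$ contains all symbols, and is generated by the $\{p-o_1,q-o_2\}_{L/F}$ with $(p,q)\in Y(L)$.

\begin{lem}\label{gooddiv}
If $v\nmid m$ is a finite place of good reduction, then $T(k_v)=mT(k_v)$.
\end{lem}

\begin{proof}
In a symbol $\{P,Q\}_{L/k_v}$, the point $P$ becomes divisible by $m$ over an unramified extension of $L$. By Lang's theorem, $Q$ is a norm from that extension.
\end{proof}

\subsection{Changing the ground field}

\begin{lem}\label{bc}
Let $\Omega/k$ be a finite extension. Each of the following extensions exists and can be chosen linearly disjoint from $\Omega$.
\begin{itemize}
\item[(i)] A finite extension whose completions above finitely many given places contain given Galois extensions of the corresponding local fields.
\item[(ii)] A quadratic extension over which $A_1$ and $A_2$ have odd rank, split at any given place other than $v_1,v_2$.
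\item[(iii)] Given a prime $\ell$, a finite extension $F/k_v$ and $q\in C_2(F)$, a finite extension $k'$ over which $A_1$ and $A_2$ have odd rank, with a place $w\mid v$ and a point $Q_0\in A_2(k')$ such that $k'_w\simeq F$ and $Q_0\equiv q-o_2$ modulo $\ell A_2(F)$.
\end{itemize}
\end{lem}

\begin{proof}
Assertion (i) follows from Krasner's lemma and Hilbert's irreducibility theorem with weak approximation \cite{Ek}.

For (ii), take an extension which is inert at $v_1$ and $v_2$, split at all other bad or infinite places and at the given place, and ramified at a place unramified in $\Omega$. Split places contribute squares to the root numbers, and good places contribute~$1$. Above $v_i$, the variety $A_i$ has a split torus of dimension $1$ in its reduction, and contributes $-1$. Now apply $(H)$.

For (iii), first realise $F$ as a completion, as in (i). Choose a finite map $C_2\to\PP^1$ \'etale at $q$, and adjoin a point of an irreducible fibre above a rational point close to the image of $q$. After a quadratic extension split at $w$, we may choose the places in $(T)$ different from $w$. Then apply (ii).
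\end{proof}

\section{Points over cyclic extensions}

In this section we fix a prime $\ell$ and use only $(G_\ell)$ and $(H)$. Put $M_i=A_i[\ell]$, identified with its Cartier dual by the Weil pairing. Kummer maps are written $\delta$, and local Tate pairings $\langle\ ,\ \rangle$.

We are given a field $K_0$ over which $A_1$ and $A_2$ have odd rank. If $\ell=2$, we require $K_0=k$. If $\ell$ is odd, we require $K_0/k$ to be quadratic and not contained in $k(M_1,M_2)$, and we write $\varepsilon$ for its character. Put $E=K_0(M_1,M_2)$. Let $S$ be a finite set containing the infinite places, the places above $\ell$, the bad places and those ramified in $K_0$. For $\Sigma\supset S$, let $G_\Sigma$ be the Galois group of the maximal extension unramified outside $\Sigma$.

\subsection{Auxiliary primes}

Consider the modules $M_1$, $M_2$, $N=\Hom(M_2,M_1)$ and, if $\ell$ is odd, also $M_1(\varepsilon)$, $M_2(\varepsilon)$, $\mu_\ell(\varepsilon)$. They are absolutely irreducible and pairwise non-isomorphic, and $H^1(\Gal(E/k),V)=0$ for each of them. For odd $\ell$, the last two facts hold because the central subgroup $\{\pm1\}^3$ acts through distinct nontrivial characters. For $\ell=2$, the vanishing follows from Shapiro's lemma for the permutation module $\F_2\oplus M_i$ and from the K\"unneth formula.

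\begin{lem}\label{indep}
For each module $V$ in this list, let $H_V\subset H^1(k,V)$ be a finite subgroup. The evaluation map $G_E\to\prod_V\Hom(H_V,V)$ is surjective.
\end{lem}

\begin{proof}
Its image is a submodule. By Schur's lemma, a proper submodule is killed by evaluation at some nonzero element of some $H_V$. But restriction to $G_E$ is injective.
\end{proof}

A cocycle satisfies $t(gu)=t(g)+g\,t(u)$. Hence, by Chebotarev's theorem, there are infinitely many primes $q$ with Frobenius in a given coset $gG_E$ for which the localisations $H_V\to H^1_\ur(k_q,V)=V/(g-1)V$ are prescribed linear maps.

We combine this with the following case of Poitou--Tate duality. Let $V$ be a finite $\ell$-torsion $G_\Sigma$-module with Cartier dual $V^*$, and let $q\notin\Sigma$. Classes $x_v\in H^1(k_v,V)$ for $v\in\Sigma$ and $x_q\in H^1(k_q,V)/H^1_\ur$ come from $H^1(G_{\Sigma\cup\{q\}},V)$ if and only if
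\begin{equation}\label{PT}
\sum_{v\in\Sigma\cup\{q\}}\langle x_v,t\rangle=0\qquad\text{for all }t\in H^1(G_\Sigma,V^*).
\end{equation}

Choose symplectic automorphisms $s_i$ and $s_i'$ of $M_i$, with fixed spaces of dimensions $0$ and $1$, as follows. For odd $\ell$, take $s_i=-1$, and let $s_i'$ be a transvection on a hyperbolic plane and $-1$ on its orthogonal complement. For $\ell=2$, take permutations of the roots with one cycle and with two cycles. A prime $q\notin S$ split in $K_0$ has \emph{type} $0$, $1$ or $2$ if its Frobenius is conjugate to $(s_1,s_2)$, $(s_1',s_2)$ or $(s_1,s_2')$ respectively. Such a prime splits in $k(\mu_\ell)$, and $H^1(k_q,M_i)=0$ unless $q$ has type $i$.

The Tate pairing on $H^1(k_v,M_i)$ comes from a quadratic form, and the local values of these forms on a global class add up to zero. The Kummer image of every quadratic twist of $A_i$ is maximal isotropic. For odd $\ell$ this is ordinary duality. For $\ell=2$ we use the form of Poonen and Rains \cite[\S4]{PR}, which is unchanged by quadratic twisting \cite{Mo}.

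If $q$ has type $i\ne0$, then $H^1(k_q,M_i)$ is a hyperbolic plane. One of its two isotropic lines is $H^1_\ur$. Call the other $H^1_\tr$.

Let $V$ be $M_i$, or $M_i(\varepsilon)$ if $\ell$ is odd. For a finite set $\mathfrak n$ of primes of types $1$ and $2$, let $\Sel_{\mathfrak n}(V)$ be the $\ell$-Selmer group of $A_i$, or of its twist by $\varepsilon$, with the local condition replaced by $H^1_\tr$ at the primes of $\mathfrak n$ of type $i$.

\begin{lem}\label{step}
Let $q\notin\mathfrak n$ have type $i$. If localisation at $q$ is nonzero on $\Sel_{\mathfrak n}(V)$, its kernel is $\Sel_{\mathfrak n\cup\{q\}}(V)$. Otherwise $\Sel_{\mathfrak n}(V)$ is a hyperplane in $\Sel_{\mathfrak n\cup\{q\}}(V)$.
\end{lem}

\begin{proof}
Drop the local condition at $q$. By duality and reciprocity, the image of the resulting group in $H^1(k_q,V)$ is an isotropic line. It is therefore $H^1_\ur$ or $H^1_\tr$.
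\end{proof}

\subsection{The kernel of the norm}

Let $K/K_0$ be cyclic of degree $\ell$, with generator $\sigma$. For odd $\ell$, assume that $K/k$ is dihedral. Fix $i$, and write $A=A_i$ and $M=M_i$. Let $J$ be the kernel of the norm $R_{K/K_0}A\to A$. Put
\[
\lambda=\sigma-1,\qquad D=\sum_{j=0}^{\ell-1}j\sigma^j .
\]
Then $\lambda D=\ell$ on $J$, and $J[\lambda]$ is the diagonal copy of $M$. For a field $F\supset K_0$, let $\delta_\lambda:J(F)\to H^1(F,M)$ be the Kummer map of $\lambda$.

\begin{lem}\label{norm}
\textup{(i)} For $b\in J(F)\subset A(K\otimes F)$, one has $\delta(Db)=\res\delta_\lambda(b)$ in $H^1(K\otimes F,M)$.

\textup{(ii)} A point $Q_0\in A(F)$ is a norm from $K\otimes F$ if and only if $\delta Q_0\in\delta_\lambda J(F)$.

\textup{(iii)} Let $F$ be a completion of $K_0$. Then $\delta_\lambda J(F)=\delta A(F)$ if the place splits in $K$, or if it lies outside $S$ and is unramified in $K$. If it is ramified in $K$ and lies above a prime of type $i$, then $\delta_\lambda J(F)=H^1_\tr$.

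\textup{(iv)} If the $\lambda$-Selmer group of $J/K_0$ has dimension $1$, it equals $\delta_\lambda J(K_0)$.
\end{lem}

\begin{proof}
(i) If $\lambda b'=b$, then $\ell b'=Db$.

(ii) Choose $Q'$ with $\ell Q'=Q_0$. The points of norm $Q_0$ are the $Q'-b'$ with $b'\in J(\overline F)$. Such a point is rational exactly when $b'$ has the same Galois cocycle as $Q'$.

(iii) The split case follows from (i) and (ii). In the unramified case both groups are $H^1_\ur$. In the ramified case, $\delta_\lambda J(F)$ has the same order as $J(F)[\lambda]$, namely $\ell$. Reduction identifies $A(K\otimes F)/\ell$ with $A(F)/\ell$, so $\sigma$ acts trivially on this group and norms vanish modulo $\ell$. By (ii), the line $\delta_\lambda J(F)$ is not $H^1_\ur$.

It remains to see that this line is isotropic. For $\ell=2$ this holds because $J$ is a quadratic twist of $A$. For odd $\ell$, the element $D$ acts on $A(K\otimes F)/\ell$ as $\ell(\ell-1)/2=0$. By (i), the line lies in the kernel of restriction, which is $\Hom(\langle\sigma\rangle,M^{G_F})$. This kernel is isotropic, because the Weil pairing vanishes on the line $M^{G_F}$.

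(iv) Let $\mathscr T$ be the $\ell$-primary part of $\Sha(J/K_0)$. It is finite by $(H)$. Since $\dim\mathscr T[\lambda]\le1$, it is a cyclic $\Z_\ell[\sigma]$-module. We show that it vanishes.

For $\ell=2$, the variety $J$ is the Jacobian of a curve with a rational point. Its Cassels--Tate pairing $\mathrm{CT}$ is then alternating \cite{PS}, so $\mathscr T=0$.

For odd $\ell$ we follow \cite{MR07}. The variety $J$ and its natural $\sigma$-invariant polarisation $\theta$ descend to $k$, by means of a subfield of $K$ of degree $\ell$. The nontrivial element $\tau$ of $\Gal(K_0/k)$ acts on $\mathscr T$, and $\tau\sigma=\sigma^{-1}\tau$. The kernel of $\theta$ is $J[\lambda]$. Hence $\theta'=\theta\circ(\sigma-\sigma^{-1})^{-1}$ is an isomorphism $J\to J^\vee$, and both duality and $\tau$ change its sign.

By Flach's antisymmetry theorem \cite{Fl}, the perfect pairing $[a,b]=\mathrm{CT}(a,\theta'b)$ on $\mathscr T$ is symmetric. It is $\sigma$-invariant, and $[\tau a,\tau b]=-[a,b]$. Choose a generator $e$ of $\mathscr T$ with $\tau e=\pm e$. For all $j$,
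\[
[e,\sigma^je]=-[e,\sigma^{-j}e]=-[e,\sigma^je].
\]
Thus $e$ is orthogonal to $\mathscr T$, and $e=0$.
\end{proof}

\subsection{Existence of points}

\begin{prop}\label{twist}
Let $\mathfrak n$ be a finite set of primes of type $1$. Let $x\in\Sel_{\mathfrak n}(M_1)$ be nonzero, and let $Q_0\in A_2(k)\smallsetminus\ell A_2(k)$. There are a cyclic extension $K/K_0$ of degree $\ell$, split above $S$ and ramified above $\mathfrak n$, and points $P\in A_1(K)$ and $Q\in A_2(K)$, such that
\[
\delta P=\res x,\qquad N_{K/K_0}Q=Q_0 .
\]
\end{prop}

\begin{proof}
Put $x_1=x$ and $x_2=\delta Q_0$. We first enlarge $\mathfrak n$ so that
\begin{equation}\label{small}
\Sel_{\mathfrak n}(M_i)=\langle x_i\rangle\quad\text{and, for odd $\ell$,}\quad\Sel_{\mathfrak n}(M_i(\varepsilon))=0\qquad(i=1,2).
\end{equation}
We add primes of type $i$ at which $x_i$ vanishes. They do not affect the other index. For $\ell=2$, Lemmas \ref{indep} and \ref{step} lower the dimension one step at a time.

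For odd $\ell$, put $a=\dim\Sel_{\mathfrak n}(M_i)-1$ and $b=\dim\Sel_{\mathfrak n}(M_i(\varepsilon))$. For the empty set of primes, the two Selmer dimensions add up to that of $A_i/K_0$, which is odd by $(H)$. Each prime of type $i$ changes both by one. Hence $a+b$ is even. If $a,b>0$, one prime lowers both. If only one of them is positive, it is at least $2$, and one prime lowers it while raising the other. The process ends with $a=b=0$.

Next we construct $\psi\in H^1(k,\F_\ell(\varepsilon))$, where $\varepsilon$ is omitted for $\ell=2$. We want $\psi$ to be trivial on $S$, to equal a chosen ramified class $\psi_q$ at each $q\in\mathfrak n$, and to be otherwise unramified outside one prime $r$ of type $0$. By \eqref{PT}, it suffices that localisation at $r$ be the linear form $t\mapsto\sum_{q\in\mathfrak n}\langle\psi_q,t\rangle$ on $H^1(G_{S\cup\mathfrak n},\mu_\ell(\varepsilon))$.

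For odd $\ell$, such an $r$ exists by Lemma \ref{indep}. For $\ell=2$, Chebotarev's theorem provides $r$ if the form vanishes on the two sign characters, since $s_1$ and $s_2$ are even. Its value on the $i$th sign character is the parity of the number of primes of type $i$ in $\mathfrak n$. This number is even by Lemma \ref{step}, as $\Sel_\varnothing(M_i)$ and $\Sel_{\mathfrak n}(M_i)$ both have odd dimension.

If $\mathfrak n$ is empty, we make sure that $\psi\ne0$ by also prescribing ramification at one more prime of type $0$. This does not affect the argument just given.

Let $K/K_0$ be the extension cut out by $\psi$. It is dihedral over $k$ if $\ell$ is odd. By Lemma \ref{norm}(iii) and \eqref{small}, the $\lambda$-Selmer group attached to $A_i$ is spanned by the restriction of $x_i$. By (iv), this class is $\delta_\lambda(b_i)$ for a rational point $b_i$. Take $P=Db_1$ and apply (i). The point $Q$ is given by (ii).
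\end{proof}

\section{Zero-cycles on the base}

We again fix $\ell$, and use only $(G_\ell)$, $(T)$ and $(H)$. All extensions taken from Lemma \ref{bc} are chosen so as to preserve $(G_\ell)$. Characters of the groups $T(k_v)$ are carried to such an extension by composing with norms.

\subsection{Prescribed local classes}

\begin{thm}\label{local}
Let $S$ be a finite set of places. For $v\in S$, let $\chi_v:T(k_v)\to\Q_\ell/\Z_\ell$ be a character of finite order. If $\sum_v\chi_v$ vanishes on $T(k)$, then every $\chi_v$ vanishes. Equivalently, $T(k)\to\prod_{v\in S}T(k_v)/\ell^a$ is surjective for all $a$.
\end{thm}

\begin{proof}
Suppose not. After multiplying by a power of $\ell$, we may assume that the $\chi_v$ are killed by $\ell$ and not all zero. Lemma \ref{bc}(iii) reduces us to the case where
\[
\chi_w(\{p,Q_0\}_{k_w/k_w})\ne0
\]
for some $w\in S$, $p\in A_1(k_w)$ and $Q_0\in A_2(k)$. By Lemma \ref{bc}, a field $K_0$ as in \S2 is available. Enlarge $S$ as required there, with $\chi_v=0$ at the new places.

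Choose $q$ of type $1$ such that localisation at $q$ on $H^1(G_S,M_1)$ is the form $t\mapsto\langle\delta p,t_w\rangle$. By \eqref{PT}, there is an $x\in H^1(G_{S\cup\{q\}},M_1)$ equal to $\delta p$ at $w$ and to $0$ at the other places of $S$. By reciprocity $x_q$ is isotropic. So $x$ lies in $\Sel_\varnothing(M_1)$ or in $\Sel_{\{q\}}(M_1)$.

Take $K$, $P$, $Q$ as in Proposition \ref{twist}. At the places of $K$ above $w$, the point $P$ is congruent to $p$ modulo $\ell$. Above the other places of $S$ it is divisible by $\ell$. The projection formula gives
\[
\sum_v\chi_v(\{P,Q\}_{K/k})=[K_0:k]\,\chi_w(\{p,Q_0\}_{k_w/k_w})\ne0,
\]
a contradiction.
\end{proof}

\subsection{Locally trivial classes}

Let $S$ contain the infinite places, the places above $\ell$ and the bad places. Put $\mathbf T=T_\ell A_1\otimes T_\ell A_2$ and $\mathbf D=\Hom(\mathbf T,\mu_{\ell^\infty})$, so that $\mathbf D[\ell]=N$. For a finite extension $L/k$, Artin--Verdier duality \cite[II, \S3]{Mi} pairs $H^1_c(\sO_{L,S},\mathbf D)$ with $H^2(\sO_{L,S},\mathbf T)$.

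Let $\mathscr S$ be the free abelian group on the triples $(L,P,Q)$ with $P\in A_1(L)$ and $Q\in A_2(L)$. It maps onto $T(k)$. A class $\gamma\in H^1_c(\sO_S,\mathbf D)$ defines a character of $\mathscr S$ by
\[
\gamma(L,P,Q)=\langle\gamma_L,\ \delta P\cup\delta Q\rangle .
\]

\begin{thm}\label{global}
Assume that $k$ is totally imaginary and that the image $c$ of $\gamma$ in $H^1(\sO_S,\mathbf D)$ is nonzero. For every $m>0$ there is an $s\in\mathscr S$ with $\gamma(s)\neq0$ whose class lies in $mT(k_v)$ for all $v\in S$.
\end{thm}

\begin{proof}
Otherwise $\gamma=\sum_{v\in S}\chi_v$ on $\mathscr S$, for characters $\chi_v$ of $T(k_v)$ of $\ell$-power order.

\emph{Reductions.} After multiplying by a power of $\ell$, we may assume that $c$ comes from a nonzero $c_0\in H^1(\sO_S,N)$. By Lemma \ref{bc}(i), we may assume that $c_0$ vanishes at the places of $S$. It then lifts to some $\gamma_0\in H^1_c(\sO_S,N)$.

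The difference $\gamma-\gamma_0$ comes from $\bigoplus_{v\in S}H^0(k_v,\mathbf D)$. It is therefore a sum of characters of the $T(k_v)$, through the local cycle maps. So we may take $\gamma=\gamma_0$. Theorem \ref{local} then shows that $\ell\chi_v=0$ for all $v$.

For $v\mid\ell$, the group $A_2(k_v)$ is not $\ell$-divisible, and it is generated by norms of classes $q-o_2$. By Lemma \ref{bc}, we may thus assume that there are a point $Q_0\in A_2(k)\smallsetminus\ell A_2(k)$ and a field $K_0$ as in \S2. It now suffices to find a triple $(K,P,Q)$ on which $\gamma$ is nonzero, with $P$ divisible by $\ell$ at every place above $S$.

\emph{Choice of the triple.} Let $0\to M_1\to W\to M_2\to0$ be the extension of $\F_\ell[G_S]$-modules with class $c_0$. Put $y=\delta Q_0$. The obstruction $c_0\cup y\in H^2(k,M_1)$ to lifting $y$ is everywhere locally trivial. The group $\Sha^2(k,M_1)$ is dual to $\Sha^1(k,M_1)\subset H^1(\Gal(k(M_1)/k),M_1)=0$. Hence $y$ lifts to some $\tilde y\in H^1(k,W)$. Let $S'\supset S$ contain the places where $\tilde y$ or $K_0$ ramifies, and put $H=H^1(G_{S'},M_1)$.

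Cocycles representing $c_0$, $y$ or an element of $H$ vanish on the commutator subgroup $G_E'$ of $G_E$. The cocycle $\tilde y$ restricts to an equivariant homomorphism $G_E'\to M_1$, and
\[
\tilde y([u,u'])=c_0(u)y(u')-c_0(u')y(u)\qquad(u,u'\in G_E).
\]
By Lemma \ref{indep}, the map $(c_0,y):G_E\to N\times M_2$ is onto. So $\tilde y(G_E')$ is nonzero, and therefore equals $M_1$.

Use Lemma \ref{indep} to choose a Frobenius element of type $1$ at which $H$ localises to zero, and then adjust it by an element of $G_E'$. We obtain a prime $q\notin S'$ of type~$1$ at which $H$ vanishes and such that
\[
0\ne\tilde y_q\in H^1_\ur(k_q,W)=H^1_\ur(k_q,M_1).
\]
By \eqref{PT}, there is an $x\in H^1(G_{S'\cup\{q\}},M_1)$ trivial on $S'$ and ramified at $q$. By reciprocity $x_q\in H^1_\tr$. Also $\langle x_q,\tilde y_q\rangle\neq0$. Apply Proposition \ref{twist} to $S'$, $\mathfrak n=\{q\}$, $x$ and $Q_0$. The resulting point $P$ is divisible by $\ell$ above $S'$.

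\emph{The value of $\gamma$.} Since $K/K_0$ is ramified above $q$, it is linearly disjoint from $E$. As before, $\delta Q$ lifts to some $\tilde Q\in H^1(K,W)$. At each place $w$ of $K$ outside $S$, choose an unramified local lift $\tilde Q'_w$ of $\delta Q$. Choose also $e_w\in H^1(K_w,M_1)$ mapping to $\tilde Q-\tilde Q_w'$.

Compare the localisation sequences on $\operatorname{Spec}\sO_{K,S}$ for $M_1$, $W$ and $M_2$. They show that $c_0\cup\delta Q\in H^2(\sO_{K,S},M_1)$ is, up to sign, the sum of the Gysin images of the residues of the $e_w$. Since $\delta P=\res x$ is trivial above $S'$, it follows that
\[
\pm\gamma(K,P,Q)=\sum_{w\nmid S'}\langle\res x,e_w\rangle=\sum_{v\notin S'}\langle x_v,e_v\rangle,\qquad e_v=\sum_{w\mid v}\cores e_w .
\]

Put $d=[K_0:k]$. Since $\cores\delta Q=dy$, we have $\cores\tilde Q=d\tilde y+t$ for some $t\in H^1(k,M_1)$. For $v\notin S'$, the class $e_v-t_v$ maps to
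\[
d\tilde y_v-\sum_{w\mid v}\cores\tilde Q_w'\ \in H^1_\ur(k_v,W).
\]
Inertia acts trivially on $W$, so $e_v-t_v$ is itself unramified. It is therefore orthogonal to $x_v$ for $v\ne q$.

Above $q$, the extensions $K_w/k_q$ are totally ramified of degree $\ell$, so unramified classes have zero corestriction. Thus $e_q-t_q=d\tilde y_q$. By the reciprocity law for $x\cup t$,
\[
\pm\gamma(K,P,Q)=\sum_v\langle x_v,t_v\rangle+d\langle x_q,\tilde y_q\rangle=d\langle x_q,\tilde y_q\rangle\ne0.\qedhere
\]
\end{proof}

\section{Putting local rational equivalences on a global curve}

Let $\Delta\subset Y$ be a reduced curve, and let $Z\subset Y$ be a finite set containing its singular points. Put $\Delta^\circ=\Delta\smallsetminus Z$ and $U=Y\smallsetminus(\Delta\cup Z)$. Let $\Delta_i^\circ$ be the components of $\Delta^\circ$.

A \emph{chain} over $k_v$ is a formal sum $w$ of pairs $(\Gamma,g)$. Here $\Gamma$ is a smooth projective connected curve with a morphism $\rho:\Gamma\to Y_v$, and $g\in k_v(\Gamma)^*$. The boundary $\partial w$ is the sum of the cycles $\rho_*\dv g$. We call $\rho$ \emph{good} if it avoids $Z$ and $\rho^*\Delta$ is a reduced divisor. We call $w$ \emph{good} if every $\rho$ is good and every $g$ is invertible above $\Delta$.

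For a good pair and $\varphi\in H^1(\Delta^\circ,\Q/\Z)$, put
\[
\langle\varphi,(\Gamma,g)\rangle=\sum_{b\in\rho^{-1}\Delta}\inv_b\bigl(\varphi(b),g(b)\bigr),
\]
and extend by linearity. If $\beta\in\Br(\rho^{-1}U)$ has residues $\varphi(b)$, the reciprocity law on $\Gamma$ gives
\begin{equation}\label{rec}
\beta(\dv g)=\langle\varphi,(\Gamma,g)\rangle .
\end{equation}
We normalise the sign of the cyclic algebra symbol so that this holds.

\begin{prop}\label{smooth}
Let $m>0$, let $y\in Z_0(U)$, and let $\tilde\Delta_i\to\Delta_i^\circ$ be connected finite \'etale covers. For each $v$ in a finite set $S$, suppose given a finite set $\Sigma_v$ of closed points of $U_v$, a cycle $a_v$ supported on $\Sigma_v$, and a good chain $w_v$ with
\[
y+\partial w_v-a_v\in mZ_0(U_v).
\]
There is a smooth projective geometrically connected curve $B$ over $k$, with a good morphism $\rho:B\to Y$, having the following properties.
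\begin{itemize}
\item[(i)] Each $B\times_Y\tilde\Delta_i$ consists of one point.
\item[(ii)] The points of $y$ lift to $B$ with the same residue fields, giving a divisor $\tilde y$. For $v\in S$, the points of $\Sigma_v$ lift in the same way after an arbitrarily small displacement, giving a divisor $\tilde a_v$.
\item[(iii)] For $v\in S$ there is a $g_v\in k_v(B)^*$, invertible above $\Delta$, such that $\tilde y+\dv g_v-\tilde a_v$ is divisible by $m$ and $\langle\varphi,(B_v,g_v)\rangle=\langle\varphi,w_v\rangle$ for all $\varphi\in H^1(\Delta^\circ,\Z/m)$.
\end{itemize}
\end{prop}

\begin{proof}
We work over $F=k_v$ until the last step. The integers $e$, $M$, $d_j$ below are chosen to suit all $v\in S$ at once.

\emph{A nodal curve.} We may assume that $w_v=\sum(\Gamma_j,g_j)$, where all zeros and poles of the $g_j$ are simple. To see this, write a principal divisor as $D_1+\dots+D_r$, each $D_h$ having coefficients $\pm1$. Replace $D_h$ by $D_h+E_h-E_{h-1}$, where $E_0=E_r=0$ and the other $E_h\sim-(D_1+\dots+D_h)$ are general with coefficients $\pm1$.

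Write $y+\partial w_v=a_v+mu$. Consider each closed point $p\in Y_F$ which lies in $\Sigma_v$, in the support of $y$, or below a zero or pole of some $g_j$. Take a line $R_p=\PP^1_{F(p)}$, contracted to $p$. Glue each zero or pole $b$ above $p$ to its own closed point of $R_p$ with residue field $F(b)$. Mark three further rational points of $R_p$, to carry the coefficients of $y$, $a_v$ and $u$ at $p$. We obtain a nodal curve $\Gamma\to Y_F$ with divisors $\tilde y$, $\tilde a$, $\tilde u$.

The relation $y+\partial w_v=a_v+mu$ says that a certain divisor on each $R_p$ has degree zero. Hence the $g_j$ extend to a collection $g$ of functions on the components of $\Gamma$ with two properties. At each node, $g$ has orders $1$ and $-1$ on the two branches. On the smooth locus, $\dv g=\tilde a+m\tilde u-\tilde y$.

\emph{Split divisors.} Call a smooth point of $\Gamma$ \emph{split} if it is unmarked, lies above $U$, and the value of $g$ there is an $m$th power. Among effective divisors, being supported at split points is an open condition for the topology of $F$.

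Every very ample class has a multiple containing a split effective divisor. Indeed, choose a general member, and a finite Galois extension $F'/F$ over which its points are rational and split. Then take the norm of a general nearby member defined over $F'$.

Let $H_Y$ be very ample on $Y$, and put $\kappa=K_Y|_\Gamma-K_\Gamma$. Choose a sufficiently ample class $L$ on $\Gamma$. Choose $e$ such that $eL$, $e(L+\kappa)$ and $e(L+H_Y)$ contain split effective divisors.

\emph{A complete intersection.} Let $M\ge3$ be a multiple of $e$. Put $V=Y\times\PP^M$ and $H=H_Y+\sO(1)$. Embed the support of $y$ in $\PP^M$ over $k$; this lifts $y$ to a cycle $\tilde y$ on $V$. Using $M+1$ sections of $\kappa+3eL$, embed $\Gamma$ in $V_F$ so that the two meanings of $\tilde y$ agree.

By \cite[(7)]{AK}, the curve $\Gamma$ lies on a smooth surface $\Sigma\subset V_F$ cut out by sections of $d_1H,\dots,d_MH$, where the $d_j$ are large multiples of $e$. Let $d_0$ be a much larger multiple of $e$, and put $d=\sum_{j\ge0}d_j$. By adjunction,
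\[
(d_0H-\Gamma)|_\Gamma=d(L+H_Y)+(d-M)(L+\kappa)+\bigl(3e(d-M-1)-2d+M\bigr)L .
\]
The three coefficients are positive multiples of $e$. So this very ample class contains a split effective divisor, and hence a reduced one. That divisor is cut out on $\Gamma$ by a smooth curve $\Gamma'\in|d_0H-\Gamma|$ with finitely many points above $\Delta$. Let $s_0\in H^0(\Sigma,d_0H)$ define the nodal curve $\Gamma\cup\Gamma'$.

\emph{Smoothing.} Choose $s\in H^0(\Sigma,d_0H)$ vanishing on $\tilde y$ and at no node. Let $B_t$ be the curve $s_0=t^ms$. At a node of $\Gamma$ we have $s_0/s=x_1x_2$, with $x_1$ and $x_2$ \'etale coordinates on the two branches. Prescribe the value of $s$ there so that, after rescaling the coordinates, $g$ has leading terms $x_1$ and $x_2^{-1}$.

Take the $\mu_m$-covers $g^{1/m}$ of the components of $\Gamma$ and the trivial cover of $\Gamma'$. They glue at the points of $\Gamma\cap\Gamma'$, which are split. At the nodes of $\Gamma$ they glue to the fibre $t=0$ of the local model
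\[
\xi_1^m=x_1,\qquad\xi_2^m=x_2,\qquad\xi_1\xi_2=t .
\]
We thus have a tame admissible cover of $B_0$. Extend the marked points to the family, keeping $\tilde y$ fixed. A tame admissible cover, with such local models at the nodes, extends uniquely over a henselian base \cite{ACV,We}. So it extends over an \'etale neighbourhood of $t=0$, and specialises to the smooth curve $B_t$ for every small $t\in F^*$.

Now let $\mathbf A$ be the affine space over $k$ of systems of equations of degrees $d_0,\dots,d_M$ on $V$ that vanish on the support of $\tilde y$. By the same deformation principle, the marked points and the cover persist on every curve $B$ close to $B_t$ in $\mathbf A(F)$. When $B\to Y$ is good, write the cover as $g_v^{1/m}$ with $g_v$ invertible above $\Delta$. Then $\dv g_v\equiv\tilde a_v-\tilde y$ modulo $m$.

The points of $B$ above $\Delta$ are of two kinds. Those near $\Gamma$ are displacements of simple points $b$. The residue field, the character $\varphi(b)$ and the fibre of the cover are unchanged there. At those near $\Gamma'$ the cover is trivial. This proves (iii).

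\emph{Approximation.} For each $v\in S$ we have found a nonempty open subset of $\mathbf A(k_v)$. Smoothness and goodness hold on a dense Zariski open subset of $\mathbf A$. The variety of pairs consisting of $B\in\mathbf A$ and a point of $B\times_Y\tilde\Delta_i$ is a vector bundle over $\tilde\Delta_i\times\PP^M$, hence is irreducible. Hilbert's theorem with weak approximation \cite{Ek} gives the required $B\in\mathbf A(k)$.
\end{proof}

\begin{lem}\label{goodchain}
If $a\in Z_0(U_v)$ has class in $m\CH_0(Y_v)$, there is a good chain $w$ with $a+\partial w\in mZ_0(U_v)$.
\end{lem}

\begin{proof}
Choose any chain $w'$ with $a+\partial w'\in mZ_0(Y_v)$. Run the preceding construction over $k_v$, with $a$ in place of $y$ and with $\Sigma_v$ empty. The goodness of the chain, and the requirement that split points lie above $U$, served only to compare the pairings, and we drop them. Take $w=(B,g_v)$ for a general $B$ close to $B_t$.
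\end{proof}

\section{Proof of Theorem \ref{main}}

We shall use the following form of \cite[Th\'eor\`eme~4.1]{W}. It needs no hypothesis on Tate--Shafarevich groups.

\begin{thm}[Wittenberg]\label{curve}
Let $f:X'\to B$ be a morphism from a smooth proper irreducible variety to a smooth proper geometrically connected curve over $k$, with geometrically irreducible generic fibre. Assume \textup{(a)} at all closed points and \textup{(b)} for all smooth closed fibres. Let $y\in\CH_0(B)$. Let $(z_v)\in\prod_v\CH_0(X'_v)$ be orthogonal to the vertical Brauer group, with $f_*z_v=y$ for all $v$. Then, for all $n$ and $S$, there is a $z\in\CH_0(X')$ with $f_*z=y$ which approximates $(z_v)$ as in \textup{(A)}.
\end{thm}

\subsection{Residues and the obstruction}

Fix $(z_v)$, $n$ and $S$ as in (A). Choose $\Delta$ and $Z$ so that the fibres above $U$ are smooth and geometrically irreducible, and satisfy (b) at closed points. We may assume that each $z_v$ is a cycle on $X_{U,v}$, where $X_U=f^{-1}U$.

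Let $D_{ij}$ be the divisors of $X$ dominating $\Delta_i^\circ$, with multiplicities $e_{ij}$. Put
\[
\Phi=\bigoplus_i\ker\Bigl(H^1(k(\Delta_i^\circ),\Q/\Z)\xrightarrow{(e_{ij}\res)_j}\bigoplus_jH^1(k(D_{ij}),\Q/\Z)\Bigr).
\]
This group is finite by (a). Let $\tilde\Delta_i\to\Delta_i^\circ$ be a connected Galois cover whose function field contains the fields of constants of the $D_{ij}$ over $k(\Delta_i^\circ)$.

Enlarge $Z$ so that these covers are \'etale, and so that the components and multiplicities of the fibres above $\Delta^\circ$ are the specialisations of the generic ones. Then $\Phi\subset H^1(\Delta^\circ,\Q/\Z)$. By generic smoothness, we may also assume that $X_B=X\times_YB$ is smooth for every good $B\to Y$.

Let $\Phi_0\subset\Phi$ be the group of residues of the classes $\beta\in\Br(U)$ with $f^*\beta\in\Br(X)$. Choose a finite group $\mathscr B$ of such classes mapping onto $\Phi_0$. Let $n_0$ be the degree of the fibres above $U$ in a projective embedding. Let $m$ be a multiple of $nn_0$ which kills $\Phi$ and $\mathscr B$. Then
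\begin{equation}\label{lift}
mZ_0(U_v)\subset f_*\bigl(nZ_0(X_{U,v})\bigr).
\end{equation}

Enlarge $S$ so that it contains the infinite places and the divisors of $m$, and so that the following conditions hold.
\begin{itemize}
\item The curves have smooth proper models over $\sO_S$, with product $\mathscr Y$.
\item The set $U$ extends to a fibrewise dense open $\mathscr U\subset\mathscr Y$, above which $f$ extends to a smooth projective morphism with geometrically irreducible fibres.
\item The group $f^*\mathscr B$ pairs trivially with $\CH_0(X_v)$ for $v\notin S$.
\end{itemize}
For $v\notin S$, call a cycle on $U_v$ \emph{integral} if its closure lies in $\mathscr U$. By the Lang--Weil estimates and Hensel's lemma, each integral closed point lies in $f_*Z_0(X_{U,v})$.

A \emph{correction} consists of a cycle $y\in Z_0(U)$ of degree $0$ and of good chains $w_v$, almost all zero, such that
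\[
y+\partial w_v\in mZ_0(U_v)\quad(v\in S),\qquad y+\partial w_v\in f_*Z_0(X_{U,v})\quad(v\notin S).
\]
Corrections form a group. Each one defines a character $\varphi\mapsto\sum_v\langle\varphi,w_v\rangle$ of $\Phi$.

\subsection{There are enough corrections}

\begin{prop}\label{enough}
If $\varphi\in\Phi$ is killed by all corrections, then $\varphi\in\Phi_0$.
\end{prop}

\begin{proof}
We may assume that $\varphi$ is $\ell$-primary. Put $\Lambda=\Q_\ell/\Z_\ell(1)$.

\emph{Step 1: the residues of $\varphi$ cancel at the points of $Z$.} Suppose that their sum $r_p\in H^0(k(p),\Z/m(-1))$ is nonzero at some $p\in Z$. Choose a finite place $v$ which splits completely in $k(\mu_m)$ and in the residue fields of the points above $Z$ of the normalisation of $\Delta$. Let $g_1$ and $g_2$ be quotients of general forms over $k_v$, with values $u_1$ and $u_2$ at one point above $p$ and value $1$ at the other points of $Z_v$.

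The tame symbol $w$ of $\{g_1,g_2\}$ is a good chain with $\partial w=0$, so it is a correction with $y=0$. The reciprocity law for $\varphi\cup g_1\cup g_2$ on the normalisation of $\Delta_v$ gives $\langle\varphi,w\rangle=\pm\inv_v(r_p\cup u_1\cup u_2)$. This is nonzero for suitable $u_1$ and $u_2$, a contradiction.

By purity, $\varphi$ therefore lifts to a class $\tilde\omega\in H^3_{Y\smallsetminus U}(Y,\Lambda)$. Let $\omega$ be its image in $H^3(Y,\Lambda)$.

\emph{Step 2: $\omega$ vanishes on $C_1\times o_2$ and on $o_1\times C_2$.} By symmetry it suffices to treat the first restriction, $\omega_1$. Choose a divisor $\sum n_jq_j\sim o_2$ such that the curves $C_1\times q_j$ are good. Then $\omega_1$ is the Gysin image of the characters $\varphi_1(b)$, $b\in C_1$, obtained by corestricting $n_j\varphi$ from these curves.

Let $g\in k_v(C_1)^*$ be in general position, with divisor divisible by $m$. Then $\sum n_j(C_1\times q_j,g)$ is a correction, so $\sum_b\inv_b(\varphi_1(b),g(b))=0$. We have
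\[
H^3(C_1,\Lambda)=H^1(k,\Q_\ell/\Z_\ell)\oplus H^2(k,A_1)\{\ell\},
\]
and the second summand is detected at the real places \cite[I, 6.24]{Mi}. Constant functions $g$ show that the first component of $\omega_1$, namely $\sum_b\cores\varphi_1(b)$, is everywhere locally trivial. Hence it is zero.

Let $v$ be real, and $\ell=2$. By Witt's theorem \cite{Wi}, every sign pattern on $C_1(k_v)$ with an even number of sign changes on each component is realised by a rational function. Take a function which is negative on one component and positive on the others. Its divisor is the norm of a complex divisor of degree $0$, whose class is divisible by $m$. After multiplying by a norm, we may therefore use it as $g$.

It follows that each real component carries an even number of points where $\varphi_1\ne0$. By Witt's theorem again, $\varphi_1$ is the residue of an algebra $(-1,h)$ over $k_v$. So $\omega_1$ vanishes at $v$. Thus $\omega_1=0$.

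\emph{Step 3: $\omega=0$.} Let $u_i\in H^1(C_i,T_\ell A_i)$ be the Kummer class of $p\mapsto p-o_i$. By $(G_\ell)$, the module $A_i[\ell^\infty](-1)$ has no invariants. The K\"unneth formula and Step~2 give $\omega=c\cup u_1\cup u_2$ with $c\in H^1(k,\mathbf D)$. Suppose that $c\neq0$.

Put $\mathscr D=\mathscr Y\smallsetminus\mathscr U$. Choose $S_1\supset S$ such that $c$, the class $\tilde\omega\in H^3_{\mathscr D}(\mathscr Y,\Lambda)$ and the last equality all extend over $\sO_{S_1}$. Corrections over a finite extension push forward to corrections over $k$. By Lemma \ref{bc}(i), we may thus assume that $k$ is totally imaginary and that $c$ is trivial on $S_1$, while keeping $c\ne0$ and $(G_\ell)$. Lift $c$ to $\gamma\in H^1_c(\sO_{S_1},\mathbf D)$.

We first express $\gamma$ as a sum of local terms. Let $\mathscr K$ be the homotopy fibre of
\[
R\Gamma_{\mathscr D}(\mathscr Y,\Lambda)\to\bigoplus_{v\in S_1}R\Gamma(Y_v,\Lambda).
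\]
There is an exact sequence
\[
H^2(\mathscr U,\Lambda)\to H^3(\mathscr K)\to H^3_c(\mathscr Y,\Lambda)\to H^3(\mathscr U,\Lambda).
\]
So some element of $H^3(\mathscr K)$ maps to both $\gamma\cup u_1\cup u_2$ and $\tilde\omega$. It determines classes $\beta_v\in H^2(U_v,\Lambda)$, for $v\in S_1$, whose boundary is $\tilde\omega$.

Let $v\notin S_1$, and consider a closed point of $U_v$ with residue field $F$. Pull $\tilde\omega$ back to $H^3_{\mathfrak m}(\sO_F,\Lambda)=\Br(F)\{\ell\}$ and take the invariant. This defines a homomorphism $\beta_v:Z_0(U_v)\to\Q_\ell/\Z_\ell$, which vanishes on integral cycles.

Now let $(p,q)$ be a closed point of $U$ with residue field $L$, and pull everything back to $\sO_{L,S_1}$. The group $H^3(\mathscr K)$ becomes a sum of local Brauer groups. Its map to $H^3_c(\sO_{L,S_1},\Lambda)=\Q_\ell/\Z_\ell$ is the sum of the invariants, up to a universal sign. Hence
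\begin{equation}\label{sum}
\gamma(L,p-o_1,q-o_2)=\pm\sum_v\beta_v(p,q).
\end{equation}

Let $m'$ be a multiple of $m$ killing the $\beta_v$ for $v\in S_1$. Take $s\in\mathscr S$ as in Theorem \ref{global}, for $S_1$ and $m'$. Represent the points occurring in $s$ by divisors in general position. We obtain a cycle $y\in Z_0(U)$ of degree $0$ such that the horizontal and vertical curves through its points are good. By \eqref{sum} and bilinearity, $\sum_v\beta_v(y)\ne0$. We construct good chains with
\begin{equation}\label{chain}
\langle\varphi,w_v\rangle=-\beta_v(y).
\end{equation}

For $v\in S_1$, Lemma \ref{goodchain} gives $w_v$ with $y+\partial w_v\in m'Z_0(U_v)$. Then \eqref{chain} follows from \eqref{rec}.

For $v\notin S_1$, take $w_v=0$ if $y$ is integral. Otherwise treat each point $(p,q)$ of $y_v$ as follows. First move $q$ in its linear equivalence class on $p\times C_2$, so that the horizontal curves through the new points are good and their reductions do not lie in $\mathscr D$. Then move $p$ on each of these curves, so that its closure avoids $\mathscr D$. Both moves are possible, because a line bundle on a smooth projective relative curve is trivial near any finite set of points. We obtain a good chain $w_v$ with $y+\partial w_v$ integral.

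On each relative curve used, defined over a ring $\sO_F$, the class $\omega$ vanishes. Indeed, it is a multiple of a class in $H^2(\sO_F,A_i[\ell^\infty])=0$. So on that curve $\beta_v$ is evaluation of a Brauer class with residues $\varphi$, and \eqref{rec} again gives \eqref{chain}.

Thus $(y,(w_v))$ is a correction which does not kill $\varphi$. This contradiction shows that $\omega=0$.

\emph{Step 4: conclusion.} We now know that $\varphi$ is the residue of some $\beta\in\Br(U)$. Let $m'$ be a multiple of $m$ killing $\beta$. Let $v\notin S$, and let $z\in Z_0(X_{U,v})$ satisfy $f_*z\in m'\CH_0(Y_v)$. Lemma \ref{goodchain}, \eqref{lift} and \eqref{rec} show that $\beta(f_*z)=0$.

Suppose that $f^*\beta$ has nonzero residue along a divisor of $X$. We argue as in \cite[Th\'eor\`eme~2.1.1]{Ha}. By Chebotarev's theorem, for infinitely many $v$ the reduction of this divisor has a sufficiently general closed point at which the residue is nonzero. Lift that point to two points $x,x'$ of $X_U$ over an unramified extension of $k_v$, having contact of orders $1$ and $m'$ with the divisor. Then $f^*\beta$ is nonzero on $x-x'$.

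But $f(x)$ and $f(x')$ have the same reduction. For large $v$, \eqref{dec} and Lemma \ref{gooddiv} therefore give $f_*(x-x')\in m'\CH_0(Y_v)$, a contradiction. Hence $f^*\beta\in\Br(X)$.
\end{proof}

\subsection{End of the proof}

The family $(f_*z_v)$ is orthogonal to $\Br(Y)$. Decompose it by \eqref{dec}. Since $\Sha(A_i/k)$ is finite, the Cassels--Tate exact sequence shows that its $A_i$-components are congruent modulo $m$, at all places, to a point of $A_i(k)$ (see \cite[Remarque~1.1(iv)]{W}). Theorem \ref{local} and Lemma \ref{gooddiv} give the same conclusion for the $T$-component. So there is a $y\in Z_0(U)$ of degree $\delta$ with $y\equiv f_*z_v$ in $\CH_0(Y_v)/m$ for all $v$.

If $v\in S$, or if $y$ is not integral at $v$, use Lemma \ref{goodchain} to choose a good chain with $y+\partial w_v\equiv f_*z_v$ modulo $mZ_0(U_v)$. Put $w_v=0$ at the other places. For $\beta\in\mathscr B$ with residue $\varphi$, equation \eqref{rec} and global reciprocity give
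\[
\sum_v\langle\varphi,w_v\rangle=\sum_v\beta(y+\partial w_v)=\sum_{v\in S}f^*\beta(z_v)=0 .
\]
So this character of $\Phi$ vanishes on $\Phi_0$. By Proposition \ref{enough}, it is the character of a correction. Subtract that correction from $(y,(w_v))$. We may then assume that
\begin{equation}\label{zero}
\sum_v\langle\varphi,w_v\rangle=0\qquad\text{for all }\varphi\in\Phi .
\end{equation}

Let $S_2\supset S$ be a finite set outside which $w_v=0$ and $y$ is integral. For $v\in S_2$ we have $y+\partial w_v\equiv f_*z_v'$ modulo $mZ_0(U_v)$, where $z_v'\in Z_0(X_{U,v})$ and $z_v'=z_v$ for $v\in S$. Apply Proposition \ref{smooth} to $S_2$, with $a_v=f_*z_v'$ and with $\Sigma_v$ the image of the support of $z_v'$. Let $B$, $\tilde y$ and $g_v$ be the result. Put $g_v=1$ for $v\notin S_2$.

For every $v$, the divisor $\tilde y+\dv g_v$ is the image of a cycle $z_v''$ on $X_{B,v}$. For $v\notin S_2$ this holds because $y$ is integral. For $v\in S_2$, the implicit function theorem lifts $\tilde a_v$ to a small displacement of $z'_v$, and the remaining multiple of $m$ lifts to a multiple of $n$, as in \eqref{lift}. The class of a point modulo $n$ is locally constant \cite[Lemme~1.8]{W}. Hence $z_v''$ maps to $z_v$ in $\CH_0(X_v)/n$ for $v\in S$. We may assume from the start that $n$ is even, so that this also gives equality modulo norms at the real places.

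A vertical Brauer class on $X_B$ comes from some $\beta\in\Br(\rho^{-1}U)$. By Proposition \ref{smooth}(i) and the choice of the $\tilde\Delta_i$, the residues of $\beta$ are the values of a single $\varphi\in\Phi$. By \eqref{rec}, Proposition \ref{smooth}(iii) and \eqref{zero},
\[
\sum_v\beta(\tilde y+\dv g_v)=\sum_v\langle\varphi,w_v\rangle=0 .
\]
So $(z_v'')$ is orthogonal to the vertical Brauer group of $X_B\to B$.

All closed fibres of $X_B\to B$ satisfy (a), and those above $U$ satisfy (b). If a fibre above $\Delta$ is smooth of positive dimension, blow up a closed point in it. This makes the fibre singular, preserves (a), and changes neither $\CH_0$ nor the Brauer group. Theorem \ref{curve} now gives a cycle of degree $\delta$ on $X_B$ approximating $(z''_v)$. Its image on $X$ is the cycle required by (A). \qed

\end{document}
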